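\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\seg}{\operatorname{seg}}
\newcommand{\vis}{\operatorname{Vis}}
\newcommand{\grid}{\operatorname{grid}}
\newcommand{\inte}{\operatorname{int}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Approximating the Art Gallery Problem Beyond the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A guard set of a polyhedron $\PP\subseteq\R^d$ is a set of points such that every point of $\PP$ can be joined to one of them by a segment inside $\PP$. We study how well a smallest guard set can be approximated when $d\geq 3$. For orthogonal polyhedra of any fixed dimension, we give a randomized polynomial-time $O(\log n)$-approximation algorithm. It covers every point, competes with guards at arbitrary real positions, and needs no general position assumption. The ratio is optimal up to a constant factor, as beating it is NP-hard. The algorithm rests on a rounding theorem: every guard can be traded for a constant number of grid points.

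For general polyhedra, we show that no such theorem exists. We construct polyhedra in $\R^3$ with $n$ integer vertices that six guards can see, but that need $\Omega(n)$ guards with rational coordinates.
\end{abstract}

\section{Introduction}

Let $\PP\subseteq\R^d$ be a closed polyhedral region. A point $x$ \emph{sees} a point $y$ if the segment $\seg(x,y)$ lies in $\PP$. A \emph{guard set} is a set $G\subseteq\PP$ whose points together see all of $\PP$. The \textsc{Point Guard Art Gallery} problem asks for a guard set of the smallest possible size, which we denote by $\OPT$.

The problem is a hitting set problem in which both the points and the sets range over a continuum. If guards are confined to the vertices of a polygon, it becomes finite and admits logarithmic or better approximations~\cite{Ghosh,KK}. Without this restriction, it is $\exists\R$-complete~\cite{AAM22}, and optimal guards may have to be irrational~\cite{AAM17}. The largest published gap that we know between rational and real guards is a factor of $3/2$, due to Meijer and Miltzow~\cite{MM}. On the lower bound side, Eidenbenz, Stamm and Widmayer proved logarithmic hardness for polygons with holes~\cite{ESW}.

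Approximation algorithms for unrestricted guards go through a fine grid. Efrat and Har-Peled~\cite{EH} showed how to approximate the best guard set on an exponentially large grid in polynomial time. Bonnet and Miltzow~\cite{BM}, building on ideas of Deshpande et al.~\cite{DKDS}, proved that the grid loses only a constant factor for polygons with integer vertices in general position. This gives an $O(\log\OPT)$-approximation for simple polygons of that kind. Elbassioni~\cite{El16,El25} obtained algorithms that need no general position, but leave a small part of the gallery unseen.

Buildings are three-dimensional, and there much less is known. Guards on all vertices may fail to see an orthogonal polyhedron. Such a polyhedron may need $\Theta(n^{3/2})$ point guards, and that many always suffice~\cite{ORourke,PY,VigThesis}. Approximability has been studied for finite candidate sets, such as faces~\cite{VigFace}. For unrestricted point guards, we know of no polynomial-time algorithm with a guarantee beyond the one implied by worst-case bounds on the number of guards, even for orthogonal polyhedra in $\R^3$.

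We give such an algorithm in every fixed dimension $d\geq2$, under the following two assumptions.

\begin{ass}[integer coordinates]\label{ass:int}
The vertices of $\PP$ lie in $\{0,\dots,M\}^d$ and are written in binary.
\end{ass}

\begin{ass}[orthogonality]\label{ass:orth}
$\PP$ is given as a union of $n\geq 2$ closed, full-dimensional, axis-parallel boxes with corners in $\{0,\dots,M\}^d$.
\end{ass}

The boxes may overlap, and $\PP$ may have any topology and any degeneracies. A boundary description of an orthogonal polyhedron can be converted to this form in polynomial time. Throughout, hidden constants depend only on $d$.

\begin{theorem}\label{thm:algo}
For every fixed $d$, under Assumptions~\ref{ass:int} and~\ref{ass:orth}, a Las Vegas algorithm computes a guard set of size $O(\OPT\cdot\log n)$ in expected time polynomial in $n$ and $\log M$. Its guards have rational coordinates.
\end{theorem}

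\begin{theorem}\label{thm:hard}
For every fixed $d\geq3$ there is a $c>0$ such that, under the same assumptions, approximating $\OPT$ within a factor $c\log n$ is NP-hard.
\end{theorem}

The core of Theorem~\ref{thm:algo} is the following counterpart of the main lemma of~\cite{BM}. Put $L=10dM$.

\begin{lemma}[Global Visibility Containment]\label{lem:global}
For every $d$ there is an integer $C$ with the following property. Under Assumptions~\ref{ass:int} and~\ref{ass:orth}, the grid $\Gamma=L^{-C}\Z^d\cap\PP$ contains a guard set of size at most $(2C+1)^d\cdot\OPT$.
\end{lemma}

One might expect orthogonality to be a mere convenience. However, without it Lemma~\ref{lem:global} fails for every grid, and by an unbounded factor.

\begin{theorem}\label{thm:ce}
For every $N$ there is a polyhedron in $\R^3$ with $O(N)$ vertices, all with integer coordinates, such that six guards suffice but every guard set of rational points has size at least $N$. The polyhedron is homeomorphic to a ball.
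\end{theorem}

Taking a product with a cube extends this to all $d\geq 3$. So on general $n$-vertex polyhedra, every algorithm that outputs rational guards has ratio $\Omega(n)$. This holds even when $\OPT\leq6$, whatever the running time, and without any complexity assumption. We do not settle whether general polyhedra admit a good approximation with \emph{algebraic} guards.

\paragraph*{Organization.}
Section~\ref{sec:ce} proves Theorem~\ref{thm:ce} and shows what a rounding argument has to overcome. Section~\ref{sec:overview} explains informally why orthogonal polyhedra behave better. Section~\ref{sec:proofs}, which can be read on its own, proves Lemma~\ref{lem:global} and Theorems~\ref{thm:algo} and~\ref{thm:hard}. Section~\ref{sec:conclusion} lists open questions.

\section{Counterexample}\label{sec:ce}

We place two irrational guards $g,g'$ on adjacent faces of a pillar, so that $\seg(g,g')$ runs through the pillar. We then cut $N$ thin slits into the walls of the room, along $N$ different planes through $g$ and $g'$. Together, the two guards see each slit, with no slack at one point $y_j$. Near $g$, needles confine the points that see $y_j$ to a thin wedge. These wedges overlap only around the direction from $g$ to $g'$, and the pillar blocks that direction.

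Two ingredients come from Abrahamsen, Adamaszek and Miltzow~\cite{AAM17}: letting two guards share an edge with no slack, and passing rational lines through points over $\KK=\Q(\sqrt2)$.

We write $\bar x$ for the conjugate of $x\in\KK^3$. A line or plane is \emph{rational} if it is spanned by rational points. A line is \emph{twisted} if it is spanned by two points of $\KK^3$ and is skew to its conjugate.

\begin{lemma}[Rational Transversals]\label{lem:trans}
A twisted line $\ell$ contains no rational point. For every segment $J\subset\ell$ of positive length and every plane $\Pi\supset\ell$, there are rational lines that cross $J$ in a point of $\KK^3$ and span with $\ell$ planes arbitrarily close to $\Pi$.
\end{lemma}

\begin{proof}
A rational point of $\ell$ would also lie on $\bar\ell$. For $p\in\ell\cap\KK^3$, the line through $p$ and $\bar p$ is rational, since it contains $(p+\bar p)/2$ and has direction $(p-\bar p)/\sqrt2$. The pairs $(t,\bar t)$ with $t\in\KK$ are dense in $\R^2$, so the pairs $(p,\bar p)$ are dense in $\ell\times\bar\ell$. Finally, all planes through $\ell$ but one meet $\bar\ell$.
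\end{proof}

We build the polyhedron in five steps. Every choice depends only on earlier ones. The third axis is vertical, and ``from above'' refers to the projection onto a horizontal plane.

\paragraph*{Step 1: the skeleton.}
The horizontal line $\ell=\{(t,\sqrt2\,t,\sqrt2):t\in\R\}$ is twisted. Fix $o\in\ell$. By Lemma~\ref{lem:trans}, choose rational lines $f_1,\dots,f_N$ that cross $\ell$ in points $p_j\in\KK^3\setminus\{o\}$ and span with $\ell$ distinct non-vertical planes $\Pi_1,\dots,\Pi_N$. Choose non-rational points $y_j\in f_j\cap\KK^3$ such that, from above, they lie strictly on the same side of $\ell$ and in distinct directions from $o$.

On each $\seg(o,y_j)$, choose four distinct points close to $o$ and different from it. These $4N$ points and $o$ are the \emph{sites}. They are distinct from above.

\paragraph*{Step 2: the room.}
Let $Q$ be a rational tetrahedron that has the sites in its interior and the points $y_j$ outside. We take $Q$ generic, so that the following hold.
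\begin{itemize}[noitemsep]
\item The segments $\seg(o,y_j)$ and the vertical lines through the sites miss the edges of $Q$.
\item From above, no vertex of $Q$ is a site or is collinear with two sites.
\item From above, only sites can lie on three lines that join three different vertices to sites.
\end{itemize}
The \emph{$\rho$-cylinder} of a site consists of the points within distance $\rho$ of the vertical line through it.

\begin{lemma}[Four Corners Suffice]\label{lem:corners}
The following holds for all small $\rho>0$. Place one convex body in the $\rho$-cylinder of each site, and remove the interiors of these bodies from $Q$. Then the four vertices of $Q$ see everything that remains.
\end{lemma}

\begin{proof}
Otherwise, take counterexamples with $\rho\to0$ whose unseen points $x$ converge, from above, to a point $x^*$. If $x^*$ is not a site, then in the limit it lies on a line from each of the four vertices to a site. This was excluded.

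Suppose that $x^*$ is a site. Some closed half-space with $x$ on its boundary avoids the interior of that site's body. As $x\in Q$, this half-space contains a vertex $h$ of $Q$. So $\seg(h,x)$ is blocked by the body of another site. In the limit, $h$ is collinear with two sites, which was also excluded.
\end{proof}

Fix such a $\rho$. We take it so small that the cylinders are disjoint, and that the cylinders of the four sites chosen on $\seg(o,y_j)$ miss $\seg(o,y_{j'})$ for all $j'\neq j$.

\paragraph*{Step 3: the pillar.}
Let $B$ be a rational vertical triangular prism in the cylinder of $o$, reaching from below $Q$ to slightly above $o$. Its cross-section is a tiny, very flat obtuse triangle around $o$, whose obtuse corner points to the side of the $y_j$. The line $\ell$ crosses the interior of $B$, entering and leaving through the two faces at this corner. Call the two crossing points $g$ and $g'$. They lie in $\KK^3$, and they are not rational by Lemma~\ref{lem:trans}.

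For $\gamma\in\{g,g'\}$, let $F_\gamma$ be the closed half-space in front of the face containing $\gamma$. Let $T_j\subset\Pi_j$ be the triangle $y_jgg'$, and put $T_j^{\mathrm{out}}=T_j\setminus\inte Q$. As the cross-section shrinks and flattens, $T_j$ tends to $\seg(o,y_j)$, and both $F_\gamma$ tend to the vertical half-space bounded by $\ell$ that contains the $y_j$. We may therefore assume the following for all $j$.
\begin{itemize}[noitemsep]
\item $T_j^{\mathrm{out}}$ lies in the interior of $F_g\cap F_{g'}$, and $T_j$ meets only one facet of $Q$.
\item In $\Pi_j$, the points $g$ and $g'$ lie strictly on the same side of $f_j$.
\item Both $\seg(y_j,g)$ and $\seg(y_j,g')$ pass, inside $Q$, within $\rho/2$ of each of the four sites chosen on $\seg(o,y_j)$. The triangle $T_j$ misses the cylinders of the sites chosen for $j'\neq j$.
\end{itemize}

The line through $y_j$ and $\gamma$ is twisted. Indeed, the points $y_j,\bar y_j,\gamma$ span $\Pi_j$. This plane meets $\bar\ell$ only in $\bar p_j$, so it does not contain $\bar\gamma$.

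\paragraph*{Step 4: the needles.}
Fix $j$ and $\gamma\in\{g,g'\}$. Let $\Pi_{j,\gamma}$ be the open half-plane of $\Pi_j$ that is bounded by the line $y_j\gamma$ and contains the other one of $g,g'$. By Lemma~\ref{lem:trans}, choose rational lines $e^+$ and $e^-$ that cross $\seg(y_j,\gamma)$ at points $m^+,m^-\in\inte Q$. We place these points in the interiors of the cylinders of two of the four sites of $j$, using different sites for $g$ and for $g'$.

We choose the lines so that the planes $E^+$ and $E^-$ they span with $y_j\gamma$ are close to $\Pi_j$, with $E^+$ passing above $\Pi_{j,\gamma}$ and $E^-$ below it. Let $W_{j,\gamma}$ be the closed convex wedge of points below $E^+$ and above $E^-$. Its interior contains $\Pi_{j,\gamma}$.

For $j\neq j'$, the closures of $\Pi_{j,\gamma}$ and $\Pi_{j',\gamma}$ meet in the ray from $\gamma$ through the other guard. This ray meets $F_\gamma$ only in $\gamma$. By compactness of the sphere of directions, we can make all wedges so thin that
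\begin{equation}\label{eq:wedges}
W_{j,\gamma}\cap W_{j',\gamma}\cap F_\gamma=\{\gamma\}\qquad(j\neq j').
\end{equation}

The \emph{upper needle} of $(j,\gamma)$ is a thin rational tetrahedron. One of its edges is a short piece of $e^+$ with $m^+$ in its relative interior. Its other two vertices lie just outside $Q$, almost vertically above $m^+$. So its interior is strictly above $E^+$. The \emph{lower needle} is defined symmetrically, using $e^-$ and going downwards. We make each needle thin enough to stay in its cylinder, and to ensure that
\begin{equation}\label{eq:clear}
\text{segments from $\gamma$ to $T_j^{\mathrm{out}}$ miss all needles except the two of $(j,\gamma)$.}
\end{equation}
This is possible for the following reason. These segments lie in $T_j$, so only the needles of $j$ matter. The vertical line of such a needle meets $T_j$ only at its point $m^\pm$. For the other guard's needles, this point lies in $\inte Q$ and on the side of $T_j$ opposite to $\gamma$, so it is on none of the segments. For the same reason, we may assume that $T_j^{\mathrm{out}}$ misses all needles.

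Next, there is an $r>0$ such that, for all $j$ and $\gamma$,
\begin{equation}\label{eq:block}
\text{if $|x-\gamma|<r$ and $x\notin W_{j,\gamma}$, then $\seg(y_j,x)$ meets the interior of a needle inside $Q$.}
\end{equation}
To see this, suppose that $x$ is strictly above $E^+$; the other case is symmetric. Let $\Delta$ be the triangle spanned by the upper needle's edge on $e^+$ and an interior point of that needle. The segment $\seg(y_j,\gamma)$ crosses the plane of $\Delta$ transversally at $m^+$. Hence $\seg(y_j,x)$ crosses that plane close to $m^+$ and strictly above $E^+$, that is, in the relative interior of $\Delta$. We also take $r$ so small that all points within distance $r$ of $\gamma$ lie in $F_\gamma\cup\inte B$ and in $\inte Q$.

\paragraph*{Step 5: the slits.}
Let $D_j$ be the closed half-plane of $\Pi_j$ that is bounded by $f_j$ and contains $g$ and $g'$. Every point of $D_j$ other than $y_j$ lies in $\Pi_{j,g}\cup\Pi_{j,g'}$. Indeed, measure angles at $y_j$ starting from $f_j$, and let $0<\alpha<\beta<\pi$ be the angles of the two guards. The two open half-planes cover the angles in $(\alpha,\alpha+\pi)$ and in $(\beta-\pi,\beta)$, and hence all of $[0,\pi]$.

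So all directions at $y_j$ that are close to $D_j$ point into $W_{j,g}\cup W_{j,g'}$. Since $f_j$ is rational, this union contains a thin dihedral wedge around $D_j$ that is bounded by two rational planes through $f_j$. Intersect it with a rational prism slightly larger than $T_j$. We obtain a rational convex polytope $Z_j$ with $O(1)$ faces that lies within distance $\eta$ of $T_j$ and satisfies
\begin{equation}\label{eq:slit}
T_j\subset Z_j\subset W_{j,g}\cup W_{j,g'}.
\end{equation}
Here $\eta>0$ is our last parameter. The $j$-th \emph{slit} is $Z_j\setminus\inte Q$. Let $\PP$ be obtained from $Q$ by removing the interiors of the pillar and the needles, and adding the slits.

\begin{proof}[Proof of Theorem~\ref{thm:ce}]
For small $\eta$, the slits are pairwise disjoint and miss the pillar and the needles. So $\PP$ is a tetrahedron with $O(N)$ disjoint convex dents and bumps, each attached to one facet. It is a ball with $O(N)$ rational vertices, and scaling makes them integral.

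\emph{Six guards suffice.} The vertices of $Q$ see the part of $\PP$ inside $Q$, by Lemma~\ref{lem:corners}. Let $p$ lie in the $j$-th slit. By \eqref{eq:slit}, $p\in W_{j,\gamma}$ for some $\gamma\in\{g,g'\}$. By convexity, $\seg(\gamma,p)\subset Z_j\cap W_{j,\gamma}$. So this segment avoids the interiors of the two needles of $(j,\gamma)$. For small $\eta$, it misses the other needles by \eqref{eq:clear}, and it lies in $F_\gamma$ and thus avoids the interior of $B$. Hence $\gamma$ sees $p$.

\emph{Rational guards do not.} Let $C_j\subset\Pi_j$ be the cone with apex $y_j$ spanned by $T_j$. A segment in $\PP$ that starts at $y_j$ either stays in the slit or passes through $Z_j\cap Q$. Therefore, as $\eta\to0$, the points that see $y_j$ come arbitrarily close to $C_j$. For $j\neq j'$ we have $C_j\cap C_{j'}=\seg(g,g')$, and all of this segment except its endpoints is interior to $B$.

By compactness, for small $\eta$, a point $x\in\PP$ that sees both $y_j$ and $y_{j'}$ is at distance less than $r$ from some $\gamma\in\{g,g'\}$. Then $x\in F_\gamma$, and \eqref{eq:block} gives $x\in W_{j,\gamma}\cap W_{j',\gamma}$. By \eqref{eq:wedges}, $x=\gamma$. Thus every point other than $g$ and $g'$ sees at most one of $y_1,\dots,y_N$. Neither $g$ nor $g'$ is rational, so $N$ rational guards are needed.
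\end{proof}

\section{Proof Overview}\label{sec:overview}

We now turn to orthogonal polyhedra. As in~\cite{DKDS,BM}, we replace each guard by a few nearby grid points. These points need not see everything that the guard saw, as Bonnet and Miltzow already observed in the plane. So for each point $y$ we must first select a suitable guard, which need not even see $y$, and then a suitable grid point near it.

\subsection{Surrounding Grid Points}

Whether $x$ sees $y$ depends only on the order in which $\seg(y,x)$ crosses the integer hyperplanes. Put $q_i=|x_i-y_i|$. A hyperplane orthogonal to the $i$-th axis, at distance $\delta$ from $y$, is crossed at time $\delta/q_i$. So a crossing order is described by inequalities $q_j\leq\kappa q_i$, where $\kappa$ depends only on $y$.

Draw an arc $j\to i$ for each inequality that is nearly tight at the guard. If this digraph is acyclic, we can loosen all these inequalities at once. We shift the coordinates by amounts of very different magnitudes, in topological order. Only constantly many shifts are ever needed. In Section~\ref{sec:ce}, by contrast, each $y_j$ required its own direction.

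\subsection{Local Visibility Containment}

A nearly tight cycle corresponds to a pinhole. The product $\pi$ of its coefficients $\kappa$ is close to $1$, and $\pi$ depends on $y$ alone. We move $y$ by a tiny amount to a point $y^*$ at which every such product is either exactly $1$ or noticeably different from $1$. This \emph{snapping} takes the place of a general position assumption.

We then select a guard that sees infinitely many generic points converging to $y^*$. Pinholes at $y^*$ have width zero or are wide. The selected guard cannot look through one of width zero, because a generic point breaks all ties according to a single linear order on the coordinates. So its digraph is acyclic.

When $y$ is extremely close to several integer hyperplanes, the ratios of these distances also matter. We therefore snap in coordinates that record these ratios.

\section{Proofs}\label{sec:proofs}

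\subsection{Preliminaries}

From now on, $\PP$ satisfies Assumptions~\ref{ass:int} and~\ref{ass:orth}. A \emph{unit cube} is a closed cube of side $1$ with integer corners. If an interior point of a unit cube lies in $\PP$, then so does the whole cube. A \emph{wall} $e=(i,a)$ is a hyperplane $x_i=a$ with $a\in\{0,\dots,M\}$, whether or not it supports a facet of $\PP$. We write $i(e)=i$. The set $\vis(x)$ of points seen by $x$ is closed.

The \emph{norm} of a polynomial is the sum of the absolute values of its coefficients. We put $U=[0,\frac12]\times[0,1]^{d-1}$ and measure distances in $U$ in the $\ell_1$-norm. We use three known results.

\begin{description}
\item[Quantifier elimination] \cite[Theorem~14.16]{BPR}. Consider a first-order formula over the reals with one free variable. Suppose that its numbers of variables and of polynomials, and their degrees, are bounded by a constant, and that its coefficients are integers of bit size at most $\tau$. Then it is equivalent to a quantifier-free formula whose polynomials have degree $O(1)$ and integer coefficients of bit size $O(\tau)$.
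\item[Lattice point counting] \cite{Barvinok}. In fixed dimension, the integer points of a rational polytope can be counted in polynomial time.
\item[$\varepsilon$-nets] \cite{HW,BEHW}. Suppose that a set system on a finite weighted ground set induces at most $\Phi(s)$ subsets on any $s$ points. Draw $s\geq 8/\varepsilon$ points independently, in proportion to their weights. The probability of missing some set of relative weight at least $\varepsilon$ is at most $2\Phi(2s)2^{-\varepsilon s/2}$.
\end{description}

\subsection{Benefit of Integer Coordinates}

Our first lemma is a standard effective \L{}ojasiewicz inequality; compare~\cite{Solerno}.

\begin{lemma}[Nearby Zero]\label{lem:loj}
For all $d,D$ there is a $c$ with the following property. Let $H,R\geq2$ be integers, and let $f$ be an integer polynomial of degree at most $D$ and norm at most $H$. If $u\in U$ and $|f(u)|<(HR)^{-c}$, then $f$ has a zero in $U$ within distance $1/R$ of $u$.
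\end{lemma}

\begin{proof}
The points of $U$ at distance at least $1/R$ from all zeros of $f$ in $U$ form a compact set. If it is empty, we are done. Otherwise $|f|$ has a positive minimum $\mu$ on it. The set $\{\mu\}$ is defined by a formula of constant size with coefficients of bit size $O(\log HR)$. By quantifier elimination, $\mu$ is a root of a nonzero integer polynomial of degree $O(1)$ and bit size $O(\log HR)$. Cauchy's root bound gives $\mu\geq(HR)^{-c}$.
\end{proof}

\begin{lemma}[Snapping]\label{lem:snap}
For all $d,D,K$ there is an integer $A$ with the following property. For every integer $H\geq2$ and every $u\in U$, there are a point $u^*\in U$ and a number $\Lambda=H^a$, with $a\in\{1,\dots,A\}$, such that
\begin{enumerate}[noitemsep]
\item $\|u-u^*\|_1\leq\Lambda^{-K}$, and
\item every integer polynomial $f$ of degree at most $D$ and norm at most $H$ satisfies $f(u^*)=0$ or $|f(u^*)|\geq1/\Lambda$.
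\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the set of these polynomials, and let $\nu$ be the dimension of the space of all polynomials of degree at most $D$. For an integer $E\geq2$ to be chosen, put
\[
\Lambda_t=H^{E^t},\qquad V_t=\operatorname{span}\{f\in\mathcal F:|f(u)|\leq2/\Lambda_t\}.
\]
The spaces $V_t$ decrease with $t$, so $V_t=V_{t+1}$ for some $t\leq\nu$. Put $\Lambda=\Lambda_t$ and $R=\Lambda^{K+D+2}$.

Choose a basis $f_1,\dots,f_k\in\mathcal F$ of $V_{t+1}$ with $|f_i(u)|\leq2\Lambda^{-E}$. The polynomial $\sum_i f_i^2$ has degree at most $2D$ and norm at most $\nu H^2$. Its value at $u$ is at most $4\nu\Lambda^{-2E}$. Since $\Lambda\geq H\geq2$, we can choose $E$, depending only on $d,D,K$, so that Lemma~\ref{lem:loj} applies. It gives a common zero $u^*\in U$ of $f_1,\dots,f_k$ within distance $1/R$ of $u$.

Every $f\in V_t=V_{t+1}$ vanishes at $u^*$. Every other $f\in\mathcal F$ has $|f(u)|>2/\Lambda$ and is $DH$-Lipschitz on $U$. Hence $|f(u^*)|\geq2/\Lambda-DH/R\geq1/\Lambda$. We take $A=E^\nu$.
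\end{proof}

We fix
\[
D=d(d+1),\qquad K=5d+10,\qquad H=L^{d+1},\qquad C=(d+1)AK,
\]
where $A$ is given by Lemma~\ref{lem:snap}. Note that $C$ depends only on $d$.

\subsection{Defining Surrounding Grid Points}

\begin{definition}[Surrounding Grid Points]
For $g\in\PP$, let $\hat g$ be obtained by rounding each coordinate down to a multiple of $L^{-C}$. Let $\grid(g)$ be the set of points $\hat g+w\in\PP$ such that each coordinate of $w$ is $0$ or $\pm L^{-t}$ with $t\in\{1,\dots,C\}$.
\end{definition}

Clearly $\grid(g)\subseteq\Gamma$ and $|\grid(g)|\leq(2C+1)^d$.

\subsection{Local Visibility Containment}

This subsection proves the following lemma.

\begin{lemma}[Local Visibility Containment]\label{lem:local}
Let $G$ be a finite guard set, and let $y\in\PP$ have no integer coordinate. Then there is a $g\in G$ such that some point of $\grid(g)$ sees $y$.
\end{lemma}

\paragraph*{Coordinates around $y$.}
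Let $c_0\subseteq\PP$ be the unit cube containing $y$, and let $b$ be a corner of $c_0$ nearest to $y$. Rename the axes so that $\frac12\geq|y_1-b_1|\geq\dots\geq|y_d-b_d|>0$. Define $\psi:U\to c_0$ by
\[
\psi_i(u)=b_i\pm u_1u_2\cdots u_i,
\]
with the sign of $y_i-b_i$. Then $y=\psi(u^y)$ for some $u^y\in U$ with positive coordinates. Moreover, $\psi$ maps the interior of $U$ homeomorphically onto an open subset of $c_0$.

For a wall $e=(i,a)$, the distance $\delta_e(u)=|a-\psi_i(u)|$ is a polynomial on $U$. If $a=b_i$, it is the monomial $u_1\cdots u_i$. Otherwise it equals $|a-b_i|\pm u_1\cdots u_i$ and takes values in $[\frac12,M]$.

Apply Lemma~\ref{lem:snap} to $u^y$, obtaining $u^*$ and $\Lambda$. Thus $\Lambda$ is a power of $L$, and $L\leq\Lambda\leq L^{C/K}$.

\paragraph*{Selecting the guard.}
Choose points $u^1,u^2,\dots$ in the interior of $U$ that converge to $u^*$, such that no segment from $\psi(u^m)$ to a guard crosses two walls at the same point. Here a segment \emph{crosses} a wall if its endpoints lie strictly on opposite sides. For $\psi(u^m)$, this requirement excludes only finitely many hyperplanes.

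Pass to a subsequence such that one guard $g\in G$ sees all the points $\psi(u^m)$, and such that all segments from $\psi(u^m)$ to $g$ cross the same walls in the same order. We call these the \emph{crossed walls}. The segments pass through the interiors of the same sequence of unit cubes $c_0,c_1,\dots$, so all these cubes lie in $\PP$.

A coordinate $i$ is \emph{active} if some crossed wall $e$ has $i(e)=i$. In that case, let $s_i\in\{-1,1\}$ be the direction in which the segments move along the $i$-th axis. The \emph{next wall} of $i$ is the one that follows its last crossed wall in this direction. Put
\[
q_i(x,u)=s_i\,(x_i-\psi_i(u))\quad\text{for active $i$},\qquad q_0=1.
\]
We add a symbol $\bot$ for the end of the segment, with $i(\bot)=0$ and $\delta_\bot=1$. The segment from $\psi(u)$ to $x$ reaches $e$ at time $t_e(x,u)=\delta_e(u)/q_{i(e)}(x,u)$.

\begin{definition}[Conditions]
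A \emph{condition} is a pair $(e,e')$ of one of three types:
\begin{enumerate}[label=(\alph*),noitemsep]
\item $e$ and $e'$ are crossed walls with $i(e)\neq i(e')$, and $e$ is crossed first;
\item $e$ is a crossed wall and $e'=\bot$;
\item $e=\bot$ and $e'$ is a next wall.
\end{enumerate}
It expresses $t_e\leq t_{e'}$, that is, $\delta_{e'}q_i-\delta_eq_j\geq0$, where $i=i(e)$ and $j=i(e')$. If $\delta_e$ and $\delta_{e'}$ are both monomials, we divide by the one of lower degree. We write the resulting left-hand side as
\[
F(x,u)=p(u)\,q_i(x,u)-p'(u)\,q_j(x,u).
\]
\end{definition}

The polynomials $p$ and $p'$ have degree at most $d$ and norm at most $M+1$. On $U$, they are $1$-Lipschitz and take values in $[0,M]$. They are positive at $u^y$ and at each $u^m$. Thanks to the division, $\max(p,p')\geq\frac12$ on $U$.

\begin{lemma}[Same Cubes]\label{lem:same}
Suppose that $F(x,u^y)>0$ for every condition, and that each inactive coordinate of $x$ lies in the corresponding side interval of $c_0$. Then $x\in\PP$ and $x$ sees $y$.
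\end{lemma}

\begin{proof}
By type (b), the segment from $y$ to $x$ crosses all the crossed walls. By type (c) and the hypothesis on inactive coordinates, it crosses no other wall. By type (a), it crosses them in the prescribed order. So it stays in $c_0\cup c_1\cup\cdots\subseteq\PP$.
\end{proof}

A star will denote evaluation at $(g,u^*)$. We have $F(g,u^m)\geq0$ for all $m$, so $F^*\geq0$. For each active $i$, the guard lies strictly beyond a crossed wall, so $q_i^*>0$. If $p^*$ were $0$, then $p'^*\geq\frac12$ and $F^*<0$, which is false. Lemma~\ref{lem:snap} therefore gives
\begin{equation}\label{eq:pp}
p^*\geq1/\Lambda,\qquad\text{and}\qquad p'^*=0\ \text{ or }\ p'^*\geq1/\Lambda.
\end{equation}

\begin{definition}[Tightness Digraph]
Put $\theta=\Lambda^{-(3d+6)}$. A condition is \emph{nearly tight} if $F^*\leq\theta$. The \emph{tightness digraph} has as nodes $0$ and the active coordinates. Each nearly tight condition contributes the arc $j\to i$ if $p'^*>0$, and the arc $0\to i$ if $p'^*=0$.
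\end{definition}

There are no loops, because $i=0$ occurs only in type (c), where $p'=1$.

\begin{lemma}[No Tight Cycle]\label{lem:acyclic}
The tightness digraph is acyclic.
\end{lemma}

\begin{proof}
Suppose that there is a simple directed cycle. It has at most $d+1$ arcs. We fix one condition for each of them.

\emph{Some node of the cycle has $q^*\geq1$.} This is clear if the cycle contains $0$. Otherwise, all its arcs $j\to i$ have type (a), and each says that a wall of $i$ is crossed before a wall of $j$. This is impossible if every coordinate on the cycle has only one crossed wall. So some coordinate has two, and for it $q^*\geq1$.

\emph{All nodes of the cycle have $q^*>\eta$, where $\eta=\Lambda^{-(2d+1)}$.} By \eqref{eq:pp}, every arc $j\to i$ satisfies
\[
q_i^*\leq\Lambda(Mq_j^*+\theta)\leq\Lambda^2\max(q_j^*,\theta).
\]
If one node had $q^*\leq\eta$, then all nodes would have $q^*\leq\Lambda^{2d}\eta<1$, which we have just ruled out. In particular, $p'^*>0$ on every arc of the cycle, since otherwise its head would have $q^*\leq\Lambda\theta\leq\eta$.

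\emph{All conditions on the cycle have $F^*=0$.} For an arc $j\to i$, put $\kappa=p^*/p'^*$. Then
\begin{equation}\label{eq:kappa}
q_j^*\ \leq\ \kappa\,q_i^*\ \leq\ q_j^*+\Lambda\theta\ \leq\ q_j^*\,\bigl(1+\Lambda^{-(d+4)}\bigr).
\end{equation}
Multiply around the cycle. The product $\pi$ of the numbers $\kappa$ satisfies $1\leq\pi\leq1+\Lambda^{-(d+3)}$. Now consider $f=\prod p-\prod p'$, with both products taken over the cycle. This integer polynomial has degree at most $D$ and norm at most $2(M+1)^{d+1}\leq H$. Moreover,
\[
0\leq f(u^*)=(\pi-1)\prod p'^*\leq\Lambda^{-(d+3)}M^{d+1}<1/\Lambda.
\]
By Lemma~\ref{lem:snap}, $f(u^*)=0$. Thus $\pi=1$, and the first inequality in \eqref{eq:kappa} is an equality for every arc. In other words, $t_e^*=t_{e'}^*$ for every condition $(e,e')$ on the cycle.

\emph{This contradicts the choice of $g$.} For a crossed wall $e=(i,a)$, we have
\begin{equation}\label{eq:time}
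1-t_e(g,u)=\frac{|g_i-a|}{q_i(g,u)}>0
\end{equation}
at $u=u^*$ and at each $u=u^m$. So no condition of type (b) is on the cycle. As $p'^*>0$ on the cycle, any of its arcs leaving $0$ would have type (b). Hence the cycle avoids $0$, and all its arcs have type (a).

Put $\lambda_i=q_i^*/q_i(g,u^1)$. By \eqref{eq:time},
\[
1-t_e(g,u^1)=(1-t_e^*)\,\lambda_{i(e)}.
\]
For an arc $j\to i$ with condition $(e,e')$, we have $t_e(g,u^1)<t_{e'}(g,u^1)$ and $t_e^*=t_{e'}^*<1$. Therefore $\lambda_i>\lambda_j$. This cannot hold all around a cycle.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
By Lemma~\ref{lem:acyclic}, we can give the nodes integer ranks $r(i)\in[-d,d]$ such that $r(0)=0$ and $r(j)<r(i)$ for every arc $j\to i$. Put
\[
\varepsilon=\Lambda^{-(5d+8)},\qquad v_i=\operatorname{sign}(r(i))\,\Lambda^{2|r(i)|}\,\varepsilon.
\]
Then $v_0=0$ and $|v_i|\leq\theta\Lambda^{-2}$. Let $w\in\R^d$ have $w_i=s_iv_i$ for active $i$, and $w_i=0$ otherwise. For every condition,
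\[
F(g+w,u^*)=F^*+p^*v_i-p'^*v_j .
\]
We claim that this is at least $\varepsilon$. If the condition is not nearly tight, the value is at least $\theta-2M\theta\Lambda^{-2}\geq\varepsilon$. If it is nearly tight, we use $F^*\geq0$ and \eqref{eq:pp} in three cases.
\begin{itemize}
\item If $p'^*=0$, then $r(i)>0$, and $p^*v_i\geq\Lambda\varepsilon$.
\item If $p'^*>0$ and $r(i)>0$, then $v_j\leq v_i\Lambda^{-2}$. Hence $p^*v_i-p'^*v_j\geq v_i(\Lambda^{-1}-M\Lambda^{-2})\geq\varepsilon$.
\item If $p'^*>0$ and $r(i)\leq0$, then $v_j<0$ and $|v_i|\leq|v_j|\Lambda^{-2}$. Hence $p^*v_i-p'^*v_j\geq|v_j|(\Lambda^{-1}-M\Lambda^{-2})\geq\varepsilon$.
\end{itemize}

Now let $x=\hat g+w$. Passing from $(g+w,u^*)$ to $(x,u^y)$ changes $p$ and $p'$ by at most $\Lambda^{-K}$. It changes each $q_i$ by at most $\Lambda^{-K}+L^{-C}\leq2\Lambda^{-K}$. As $p,p'\leq M$ and $|q_i|\leq M+1$, the value of $F$ changes by at most $8M\Lambda^{-K}<\varepsilon$. Hence $F(x,u^y)>0$ for every condition.

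Each inactive coordinate of $g$ lies in the corresponding side interval of $c_0$, and rounding preserves this. By Lemma~\ref{lem:same}, $x\in\PP$ and $x$ sees $y$. Finally, each nonzero $|w_i|$ is a power of $L$ between $L^{-C}$ and $L^{-1}$. So $x\in\grid(g)$.
\end{proof}

\subsection{Global Visibility Containment}

\begin{proof}[Proof of Lemma~\ref{lem:global}]
Let $G$ be an optimal guard set. The set $\bigcup_{g\in G}\grid(g)\subseteq\Gamma$ has at most $(2C+1)^d\cdot\OPT$ points. By Lemma~\ref{lem:local}, it sees every point of $\PP$ that has no integer coordinate. These points are dense in $\PP$, and a finite union of visibility regions is closed. So it sees all of $\PP$.
\end{proof}

\subsection{The Algorithm}

We search $\Gamma$ by iterative reweighting~\cite{Clarkson,BG}. As in Efrat and Har-Peled~\cite{EH}, the weights are stored implicitly.

\begin{lemma}[Visibility Arrangement]\label{lem:arr}
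For every $z\in\PP$, the region $\vis(z)$ is a union of relatively open faces of an arrangement of $O(n^2)$ hyperplanes. If $z$ is rational, the arrangement is computable in polynomial time.
\end{lemma}

\begin{proof}
Let $A_i$ be the set of $i$-th coordinates of corners of the boxes. For $i\neq j$, $a\in A_i$ and $a'\in A_j$, take the hyperplanes
\[
x_i=a,\qquad x_i=z_i,\qquad(a-z_i)(x_j-z_j)=(a'-z_j)(x_i-z_i),
\]
omitting trivial equations. The face containing $x$ determines which hyperplanes $x_i=a$ the segment from $z$ to $x$ meets, and in which order, including ties. This determines whether the segment lies in $\PP$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
Let $k^*$ be the smallest size of a guard set in $\Gamma$. By Lemma~\ref{lem:global}, $k^*=O(\OPT)$. Also $\OPT\leq n$, since boxes are convex, and $\ln|\Gamma|=O(\log L)$.

We run phases with $k=1,2,4,\dots$. At the start of a phase, every point of $\Gamma$ has weight $1$. The phase repeats the following round, where $c$ is a large constant.
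\begin{enumerate}[noitemsep]
\item Draw $s=\lceil ck\log n\rceil$ points of $\Gamma$ independently, in proportion to their weights.
\item If they see all of $\PP$, output them and stop. Otherwise, find an unseen point $y$.
\item If $\vis(y)\cap\Gamma$ carries less than a $1/(2k)$ fraction of the total weight, double the weights of its points.
\end{enumerate}
A phase is abandoned once it has made more than $6k\ln|\Gamma|$ doublings.

\emph{Size of the output.} Suppose that $k\geq k^*$. After $t$ doublings, the total weight is at most $|\Gamma|e^{t/(2k)}$. Each doubling affects some point of a fixed optimal guard set in $\Gamma$, so one of these points has weight at least $2^{t/k}$. Hence $t\leq6k\ln|\Gamma|$, and the phase is never abandoned. So the algorithm stops with $k<2k^*$, and it outputs $O(\OPT\cdot\log n)$ guards.

\emph{Number of rounds.} By Lemma~\ref{lem:arr} and the symmetry of visibility, the regions $\vis(y)$ induce $O((sn^2)^d)$ subsets on any $2s$ points. Since $k=O(n)$, the $\varepsilon$-net theorem applies with $\varepsilon=1/(2k)$ when $c$ is large enough. With probability at least $1/2$, the sample meets every $\vis(y)$ of relative weight at least $1/(2k)$. The round then stops or doubles. So the expected total number of rounds is $O(n\log L)$.

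\emph{Cost of a round.} For Step~2, overlay the arrangements of the sampled points and test one point in each face. This takes polynomial time in fixed dimension. The sampled points lie in $\Gamma$, so the bit size of $y$ is bounded by a polynomial in $\log L$ that does not depend on the round.

For Steps~1 and~3, overlay the hyperplanes bounding the boxes with the arrangements of the current $y$ and of all points $y$ used for doubling in this phase. On each face, the weight is a constant power of two with polynomially many bits. We count the grid points in each face with Barvinok's algorithm; strict inequalities become weak ones after clearing denominators. This gives all the weights we need. To sample, we pick a face in proportion to its total weight. We then pick a uniform grid point in it, by repeatedly halving coordinate ranges and counting.
\end{proof}

\subsection{Optimality of the Ratio}

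We reduce from \textsc{Set Cover}, following the pattern that Eidenbenz et al.~\cite{ESW} used for polygons with holes. For some $c>0$, it is NP-hard to approximate the minimum cover within $c\log N$ on instances with $N$ elements and polynomially many sets~\cite{RS,DS}.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
It suffices to treat $d=3$, since a product with a cube does not change $\OPT$. Let $S_1,\dots,S_m$ cover $\{1,\dots,N\}$, and let $\tau$ be the minimum size of a subcover. Put $h=1/(4N)$, $s=h/(200m)$ and $z_j=(j/N,0,0)$.

For each set $S_i$ and each $\sigma\in\{-1,1\}^2$, choose a \emph{post} $g_{i,\sigma}=(2\sigma_1,\sigma_2\beta,20)$, where $\beta\in[2,3]$ is a multiple of $1/(2m)$. We choose the posts with pairwise distinct second coordinates. Let $\PP$ be the union of these boxes:
\begin{itemize}[noitemsep]
\item the \emph{hall} $[-5,5]^2\times[h+s,20]$ and the \emph{cellar} $[-5,5]^2\times[0,h]$;
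\item for each $j$, the \emph{pit} $z_j+[-s,s]^2\times[-s,0]$;
\item for each $j\in S_i$ and each $\sigma$, the \emph{window} $w+[-2s,2s]^2\times[0,s]$, where $w$ is the point of $\seg(z_j,g_{i,\sigma})$ at height $h$.
\end{itemize}
There are polynomially many boxes, and scaling gives integer coordinates of polynomial magnitude. We show that $\tau\leq\OPT\leq4\tau+5$, which proves the theorem.

\emph{Upper bound.} Let $j\in S_i$. Then $g_{i,\sigma}$ sees the quarter of the $j$-th pit that lies in horizontal direction $-\sigma$ from $z_j$. Indeed, each horizontal coordinate of such a sight line changes by at most $1/4$ per unit of height. So the line leaves the pit through its top. From there on, it stays within $s$ of $\seg(z_j,g_{i,\sigma})$ in each horizontal coordinate, and thus passes through the window. In the same way, the four top corners of the hall see all windows, and they also see the hall. One more guard sees the cellar. Adding the posts of a minimum cover gives $4\tau+5$ guards.

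\emph{Lower bound.} Let $y_j=z_j-(0,0,s)$. A sight line from $y_j$ can leave the pit only through its top. So up to height $h$, it stays within $h+s$ of $z_j$ in each horizontal coordinate. The points $z_j$ are $4h$ apart, so a point of height at most $h$ sees at most one $y_j$.

Now let $x$ have height greater than $h$ and see $y_j$. The windows of an element $j'$ lie within $h/4+2s$ of $z_{j'}$ in each horizontal coordinate. So the sight line passes height $h$ in a window of $j$, which belongs to some post $g_{i,\sigma}$ with $j\in S_i$. At height $h$, its second coordinate is $(h+s)x_2/(x_3+s)$, which does not depend on $j$. This number is within $2s$ of $h/20$ times the second coordinate of the post. For different posts, the latter values are at least $h/(40m)=5s$ apart. So $x$ determines the post.

In both cases, all $j$ such that $x$ sees $y_j$ belong to a single set $S_i$. Hence $\tau\leq\OPT$.
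\end{proof}

\section{Conclusion}\label{sec:conclusion}

For orthogonal polyhedra of any fixed dimension $d\geq3$, the \textsc{Point Guard Art Gallery} problem can be approximated within $O(\log n)$, and a better order of growth is NP-hard to achieve. For general polyhedra, rational guards can be worse than real ones by a factor linear in $n$.

The main remaining question is whether general polyhedra admit a logarithmic approximation with algebraic guards. Theorem~\ref{thm:ce} does not exclude this, since its guards have degree two. As a first step, one could ask whether there is always a nearly optimal guard set whose coordinates have polynomial degree and bit size. We also do not know whether the gap in Theorem~\ref{thm:ce} can be superlinear in $n$. Finally, our constant $C$ comes from quantifier elimination and is large, and a small explicit value in $\R^3$ would be useful.

\begin{thebibliography}{99}\small
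\bibitem{AAM17} M.~Abrahamsen, A.~Adamaszek, T.~Miltzow. Irrational guards are sometimes needed. \emph{SoCG} 2017. arXiv:1701.05475.
\bibitem{AAM22} M.~Abrahamsen, A.~Adamaszek, T.~Miltzow. The art gallery problem is $\exists\R$-complete. \emph{J. ACM} 69(1), 2022.
\bibitem{Barvinok} A.~Barvinok. A polynomial time algorithm for counting integral points in polyhedra when the dimension is fixed. \emph{Math. Oper. Res.} 19, 1994.
\bibitem{BPR} S.~Basu, R.~Pollack, M.-F.~Roy. \emph{Algorithms in Real Algebraic Geometry}, 2nd ed. Springer, 2006.
\bibitem{BEHW} A.~Blumer, A.~Ehrenfeucht, D.~Haussler, M.~Warmuth. Learnability and the Vapnik--Chervonenkis dimension. \emph{J. ACM} 36, 1989.
\bibitem{BM} \'E.~Bonnet, T.~Miltzow. An approximation algorithm for the art gallery problem. \emph{SoCG} 2017. arXiv:1607.05527.
\bibitem{BG} H.~Br\"onnimann, M.~Goodrich. Almost optimal set covers in finite VC-dimension. \emph{Discrete Comput. Geom.} 14, 1995.
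\bibitem{Clarkson} K.~Clarkson. Algorithms for polytope covering and approximation. \emph{WADS} 1993.
\bibitem{DKDS} A.~Deshpande, T.~Kim, E.~Demaine, S.~Sarma. A pseudopolynomial time $O(\log n)$-approximation algorithm for art gallery problems. \emph{WADS} 2007.
\bibitem{DS} I.~Dinur, D.~Steurer. Analytical approach to parallel repetition. \emph{STOC} 2014.
\bibitem{EH} A.~Efrat, S.~Har-Peled. Guarding galleries and terrains. \emph{Inform. Process. Lett.} 100, 2006.
\bibitem{ESW} S.~Eidenbenz, C.~Stamm, P.~Widmayer. Inapproximability results for guarding polygons and terrains. \emph{Algorithmica} 31, 2001.
\bibitem{El16} K.~Elbassioni. Finding small hitting sets in infinite range spaces of bounded VC-dimension. arXiv:1610.03812.
\bibitem{El25} K.~Elbassioni. A deterministic bicriteria approximation algorithm for the art gallery problem. arXiv:2512.23297.
\bibitem{Ghosh} S.~K.~Ghosh. Approximation algorithms for art gallery problems in polygons. \emph{Discrete Appl. Math.} 158, 2010.
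\bibitem{HW} D.~Haussler, E.~Welzl. $\varepsilon$-nets and simplex range queries. \emph{Discrete Comput. Geom.} 2, 1987.
\bibitem{KK} J.~King, D.~Kirkpatrick. Improved approximation for guarding simple galleries from the perimeter. \emph{Discrete Comput. Geom.} 46, 2011.
\bibitem{MM} L.~Meijer, T.~Miltzow. Sometimes two irrational guards are needed. \emph{Discrete Math. Theor. Comput. Sci.} 28(2), 2026. arXiv:2212.01211.
\bibitem{ORourke} J.~O'Rourke. \emph{Art Gallery Theorems and Algorithms}. Oxford University Press, 1987.
\bibitem{PY} M.~Paterson, F.~Yao. Optimal binary space partitions for orthogonal objects. \emph{J. Algorithms} 13, 1992.
\bibitem{RS} R.~Raz, S.~Safra. A sub-constant error-probability low-degree test, and a sub-constant error-probability PCP characterization of NP. \emph{STOC} 1997.
\bibitem{Solerno} P.~Solern\'o. Effective \L{}ojasiewicz inequalities in semialgebraic geometry. \emph{Appl. Algebra Engrg. Comm. Comput.} 2, 1991.
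\bibitem{VigThesis} G.~Viglietta. \emph{Guarding and Searching Polyhedra}. PhD thesis, 2012. arXiv:1211.2483.
\bibitem{VigFace} G.~Viglietta. Face-guarding polyhedra. arXiv:1305.2866.
\end{thebibliography}

\end{document}
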